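\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\kk}{\Bbbk}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tW}{\widetilde{W}}
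\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{/\!\!/}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Nearby Cycle Sheaves and a Universal Hecke Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Fourier transform of the nearby cycle sheaf of an arbitrary local system on a regular fiber of a symmetric space, or of any polar representation. The answer is an induction through a single ring $\cH$, presented over $\bZ$ by relations of rank one. For symmetric pairs these are explicit quadratic relations. For stable representations we prove a converse: the simple $\cH$-modules classify the character sheaves of full support, for every covering group and every coefficient field.
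\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine the Fourier transform of the nearby cycle sheaf of a symmetric pair with coefficients in an arbitrary local system. Grinberg, Vilonen and Xue \cite[Theorem 3.6]{GVX1} did this for equivariant local systems of rank one. We remove both restrictions, extend the result to all polar representations, and prove a converse.

Let $(G,K)$ be a symmetric pair, with $K$ connected for the moment. Write $\Lp$ for the $(-1)$-eigenspace of the involution, $\La\subset\Lp$ for a Cartan subspace, $W$ for the little Weyl group, and $X$ for a regular fiber of $f:\Lp\to\La/W$. The group $\tB=\pi_1(\Lp^{rs})$ is an extension of the braid group of $W$ by $I=\pi_1(X)$. These are ordinary fundamental groups, so $I$ can be infinite or non-abelian. Let $\alpha$ be a wall of the Weyl chamber, of multiplicity $\delta_\alpha$. Transversally to $\alpha$, the discriminant is a quadric cone in $\bC^{\delta_\alpha+1}$. It has two branches if $\delta_\alpha=1$, and one otherwise. Let $t_\alpha^+,t_\alpha^-\in\tB$ be the loops around the branches, with $t_\alpha^+=t_\alpha^-$ if $\delta_\alpha>1$. Define:
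\begin{equation}\label{eq-intro}
\cH=\bZ[\tB]\Big/\Big(\,(t_\alpha^+-1)\big(t_\alpha^-+(-1)^{\delta_\alpha}\big)\,\Big)_{\alpha}\,.
\end{equation}
We prove that $\cH$ is free of rank $|W|$ over $\bZ[I]$, and that the nearby cycle sheaf $P_L$ of every local system $L$ on $X$ satisfies:
\[
\fF P_L\cong\IC\big(\Lp^{rs},\,\cH\otimes_{\bZ[I]}L\big).
\]
The monodromy in the family is given by right multiplication in $\cH$. This determines all morphisms between the sheaves $P_L$, and confirms the expectation stated in \cite[Remark 3.8]{GVX1}. Conversely, the IC-extension of a local system $E$ on $\Lp^{rs}$ has nilpotent singular support if and only if $E$ is an $\cH$-module. The Hecke algebras of \cite{GVX1} have parameters $\pm1$. The ring $\cH$ also produces the parameter $\sqrt{-1}$, for double covers of split groups, and a continuous parameter, for instance for $(Sp(2n),GL(n))$.

Our main Theorem~\ref{thm-main} gives such a formula for every polar representation in the sense of \cite{DK}, hence for every cyclically graded Lie algebra. The converse, Theorem~\ref{thm-converse}, is proved for the stable ones. In this generality the relations defining $\cH$ are those of the slice representations of rank one. We compute them when the invariant of the slice is a quadric or a monomial. We do not have a closed formula for all slices.

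The construction goes back to Grinberg \cite{G1,G3}, who treated constant complex coefficients on polar representations which are visible or of rank one. The closest earlier result is the main theorem of \cite{GVX2}. It concerns equivariant complex local systems of rank one, and assumes that the representation is stable, that it is visible or of rank one, that it satisfies a locality condition, and that the extension of the braid group has a suitable splitting. Theorem~\ref{thm-main} needs none of these hypotheses. For equivariant complex sheaves, it was known that nearby cycles account for all character sheaves of full support in the case of classical symmetric pairs \cite{VX}, and for all cuspidal character sheaves on graded Lie algebras \cite{LTVX}. Related results on $\mathcal D$-modules, allowing a twist by a character of the Lie algebra, are proved in \cite{BNS} for visible stable polar representations whose spherical Cherednik algebra is simple.

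That $\fF P_L$ is the IC-extension of some local system is essentially Grinberg's theorem \cite[Theorem 1.1]{G2}. We include a proof which covers our coefficients; the point of this paper is to identify the local system. As in \cite{G1,GVX1,GVX2}, we play the two monodromy actions against each other. Straight paths in $\La$ were used in \cite[Section 3]{G3} to produce a cyclic vector, and Proposition~\ref{prop-basis} refines that argument. In place of a linear function on $X$ we use the distance from a point, as in \cite{AF}. This function is proper, which lets us dispense with stability and visibility. The freeness of $\cH$ is an analog of the freeness theorem conjectured in \cite{BMR}; see \cite{E,CCPP}. Since $\bZ[I]$ is not central in $\cH$, we prove it directly.

Section~\ref{sec-prelim} fixes the notation. The results are stated in Section~\ref{sec-statement} and illustrated in Section~\ref{sec-examples}. Section~\ref{sec-key} proves the facts needed to formulate them. The main theorem is proved in Section~\ref{sec-proof}, and its converse in Section~\ref{sec-converse}.

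\section{Preliminaries}\label{sec-prelim}

Sheaves are taken in the classical topology. The coefficient ring $\kk$ is commutative, Noetherian, and of finite global dimension, and perverse sheaves have finitely generated stalks. For perverse sheaves over such rings, see \cite[Chapter X]{KS} and \cite[Chapters 3, 4]{Ac}. All functors are derived, $\MS$ denotes the micro-support, and $\bi=\sqrt{-1}$.

\subsection{Polar representations}
Let $K$ be a complex reductive group, possibly disconnected, acting linearly on $V$. We assume that $V$ is a polar representation of $K^0$. This means that, for some $v$ with closed orbit, the subspace $\La=\{x\in V \mid \Lk\cdot x\subset\Lk\cdot v\}$ has dimension $\dim V\inv K$. Put $M=Z_K(\La)$, $\Lm=\operatorname{Lie}M$ and $N=N_K(\La)$. We also assume that the finite group $W=N/M$ is generated by complex reflections. This is automatic if $K$ is connected, and it holds for every symmetric pair, with $K=G^\theta$ and $V=\Lp$. We call such a representation $K|V$ \emph{polar}.

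We recall some facts from \cite{DK,KN}; see also \cite[Section 2.3]{G1}. The quotient map has the form $f:V\to\La/W$. Let $\cN=f^{-1}(0)$. There are a maximal compact subgroup $K_\bR\subset K$ and a $K_\bR$-invariant Hermitian form $\la\;,\,\ra$ on $V$, with an orthogonal decomposition:
\[
V=\La\oplus\Lk\cdot\La\oplus U,
\]
such that $U$ carries no non-constant $M$-invariant polynomial. Each $a\in\La$ has minimal length in its fiber of $f$. Its stabilizer is preserved by the Hermitian adjoint $g\mapsto g^*$, and so are $M$ and $N$. A subscript $\bR$ on a subgroup or subalgebra denotes its intersection with the compact form. We put $d=\dim\Lk/\Lm=\dim\Lk\cdot\La$. The representation is \emph{stable} if $U=0$. This is the case for symmetric pairs.

\begin{lemma}\label{lemma-slice}
Let $z\in\La$ have stabilizers $K_z$ and $W_z$, and let $V_z=(\Lk\cdot z)^\perp$. Then $K_z$ is the pointwise stabilizer of $\La^{W_z}$, and $V_z=\La\oplus\Lk_z\cdot\La\oplus U$. The representation $K_z|V_z$ is polar, with Cartan subspace $\La$ and Weyl group $W_z$.
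\end{lemma}

\begin{proof}
The differential of an invariant polynomial kills $\Lk\cdot\La\oplus U$ at a general point of $\La$, hence at $z$. So the gradients of the invariants at $z$ lie in $\La$, and they span $\La^{W_z}$. They are fixed by $K_z$, which proves the first claim. For general $a\in\La$ we have $\Lk_z\cdot a\subset\Lk_z\cdot\La\subset V_z\cap\Lk\cdot\La$. The outer terms both have dimension $\dim\Lk_z/\Lm$, so all three are equal. By Luna's slice theorem \cite{Lu}, $\dim V_z\inv K_z=\dim\La$. Finally, $W_z$ is a reflection group by Steinberg's theorem.
\end{proof}

Let $\La^{rs}\subset\La$ be the complement of the reflection hyperplanes. For $a\in\La^{rs}$, the lemma gives $K_a=M$, and the slice theorem gives:
\begin{equation}\label{eq-luna}
\begin{gathered}
V^{reg}:=f^{-1}(\La^{rs}/W)\cong K\times^N(\La^{rs}+U),\\
X_a:=f^{-1}(f(a))\cong K\times^M(a+U).
\end{gathered}
\end{equation}
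Thus $V^{rs}:=K\cdot\La^{rs}$ is a closed submanifold of $V^{reg}$, equal to $V^{reg}$ in the stable case. The normal space to $X_a$ at $g(a+u)$ is $(g^*)^{-1}\La$. Since vectors of $\La$ have minimal length, we obtain, as in \cite[Proposition 2.17]{G1}:
\begin{equation}\label{eq-normal}
q\perp T_xX_a\ \Longrightarrow\ q\in K\cdot\La,\quad x\perp\Lk\cdot q,\quad|\la x,q\ra|\le|a|\,|q|.
\end{equation}

\subsection{Fundamental groups}
Fix a basepoint $a_0\in\La^{rs}$, and put $X=X_{a_0}$. Fix a surjective homomorphism of Lie groups $\tK\to K$ with discrete kernel. A tilde over a subgroup of $K$ denotes its preimage. Put:
\[
I=\pi_0(\widetilde M),\qquad\tW=\pi_0(\tN)=\pi_0(\tN_\bR),\qquad B=\pi_1(\La^{rs}/W),\qquad\tB=\tW\times_WB.
\]
An element of $\tB$ consists of an element of $\tW$, with image $w\in W$, and a homotopy class of paths from $wa_0$ to $a_0$ in $\La^{rs}$. The group $\tB$ is an extension of $B$ by $I$. By \eqref{eq-luna}, $I$-modules are the same as $\tK$-equivariant local systems on $X$. Likewise, $\tB$-modules are the same as $\tW$-equivariant local systems on $\La^{rs}$, or $\tK$-equivariant local systems on $V^{rs}$ or $V^{reg}$. From now on, ``equivariant'' refers to $\tK$.

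The choice $\tK=K$ is the setting of \cite{GVX1,GVX2}. If $K$ is connected and $\tK$ is its universal cover, then $I=\pi_1(X)$ and $\tB=\pi_1(V^{rs})$, so that \emph{every} local system is equivariant.

Let $\omega:\tB\to\tW\to\{\pm1\}$ be the determinant of the action of $\tN_\bR$ on $\Lk_\bR/\Lm_\bR$. For a module $L$ over $I$ or $\tB$, write $L^\omega=L\otimes\omega$. For a symmetric pair, $\omega|_I$ is the pullback of the character $\tau$ of \cite[Section 3.4]{GVX1}, and it is trivial if $K$ is connected.

\subsection{Slices of rank one}\label{subsec-slices}
Let $\{\La_\alpha\}$ be the reflection hyperplanes of $W$. Let $z\in\La_\alpha$ lie on no other hyperplane. By Lemma~\ref{lemma-slice}, the group $K_\alpha=K_z$ and the space:
\[
V_\alpha=\La_\alpha^\perp\oplus\Lk_\alpha\cdot\La\oplus U
\]
do not depend on $z$. Here $\La_\alpha^\perp$ is the line in $\La$ orthogonal to $\La_\alpha$. The representation $K_\alpha|V_\alpha$ is polar, with Cartan subspace $\La_\alpha^\perp$ and cyclic Weyl group $W_\alpha$. We equip it with the covering $\tK_\alpha$, and mark the objects attached to it by a subscript $\alpha$. Note that $I_\alpha=I$, so $\tB_\alpha$ is an extension of $B_\alpha=\bZ$ by $I$. A small punctured disk around $z$ in $z+\La_\alpha^\perp$ gives a homomorphism:
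\begin{equation}\label{eq-local}
\tB_\alpha\to\tB,
\end{equation}
which is well defined and independent of $z$, up to conjugation.

\subsection{The Fourier transform}
We identify $V^*$ with $V$ by the real pairing $\re\la\;,\,\ra$. This conjugates the complex structure, which does not affect perversity. The dual action becomes $g\mapsto(g^*)^{-1}$. It has the same orbits as the given action and agrees with it on $K_\bR$, so equivariant local systems on $V^{rs}$ are still $\tB$-modules. The Fourier transform has stalks:
\[
(\fF F)_p=R\Gamma_c(\{x\mid\re\la x,p\ra\le0\};F)[\dim V].
\]
It is an exact autoequivalence of the category of $\bC^*$-conic perverse sheaves on $V$, and it satisfies:
\begin{equation}\label{eq-ss}
(x,p)\in\MS(F)\iff(p,-x)\in\MS(\fF F);
\end{equation}
see \cite[Proposition 10.3.18, Theorem 5.5.5]{KS}.

\section{Statement of the main theorem}\label{sec-statement}

\subsection{Nearby cycle sheaves and Morse groups}
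Let $L$ be a $\kk[I]$-module which is finitely generated over $\kk$. Pull the corresponding local system on $X$ back to:
\[
\cX=\{(x,s)\in V\times\bC^*\mid x/s\in X\},
\]
and shift it to obtain a perverse sheaf $F_L$ on $V\times\bC^*$. Let $P_L$ be the perverse nearby cycle sheaf of $F_L$ with respect to $s$. It is a $\bC^*$-conic equivariant perverse sheaf on $\cN$. For a symmetric pair, $\tK=K$, and a character $L=\chi$, this is the sheaf $P_\chi$ of \cite{GVX1}.

For $p\in V$, define $\rho_p(x)=|x-p|-|p|$. This is a proper function on $V$.

\begin{lemma}\label{lemma-critical}
Let $p,a$ range over a compact subset of $\La^{rs}$, and let $0<s\ll\epsilon\ll1$. Then the critical points of $\rho_p$ on $X_{sa}\cap\{\rho_p\ge-2\epsilon\}$ are the points of $sWa$. They are non-degenerate of index $d$, and they satisfy $|\rho_p|\le s|a|<\epsilon/2$.
\end{lemma}

This lemma and the next three propositions are proved in Section~\ref{sec-key}. For any $\bZ[\tB]$-module $E$, with no finiteness assumption, define the Morse group:
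\begin{equation}\label{eq-morse}
\cM(p,a)=H_d(X_{sa},\,X_{sa}\cap\{\rho_p\le-\epsilon\};\,E).
\end{equation}
By the lemma, the homology of this pair vanishes in all other degrees. It is also the homology of the compact manifold $X_{sa}\cap\{|\rho_p|\le\epsilon\}$ relative to its lower boundary, and these manifolds form a locally trivial family. So \eqref{eq-morse} is independent of $s$ and $\epsilon$, and defines a local system in the variables $p\in\La^{rs}$ and $f(a)\in\La^{rs}/W$. It is $\tW$-equivariant in $p$, since $\tN_\bR$ acts by isometries. Therefore $\cM(E):=\cM(a_0,a_0)$ carries two commuting actions: the microlocal monodromy $\lambda$ of $\tB$, and the monodromy in the family $\mu$ of $B$. We also regard $\mu$ as an action of $\tB$.

For a $\bZ[I]$-module $L$, formula \eqref{eq-morse} with $a=a_0$ defines a $\tB$-module $\cM(L)$. Note that $L$ is a direct summand, over $I$, of:
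\begin{equation}\label{eq-induced}
E=\bZ[\tB]\otimes_{\bZ[I]}L=\bigoplus_{b\in\tB/I}bL,
\end{equation}
and that $\mu(b)$ restricts to an isomorphism $\cM(L)\to\cM(bL)$.

\begin{prop}\label{prop-fourier}
If $L$ is finitely generated over $\kk$, then $\fF P_L\cong\IC(V^{rs},\cM(L))$, functorially in $L$.
\end{prop}

In particular, $\mu(b)$ comes from a unique isomorphism $P_L\to P_{bL}$, which we denote by the same symbol. In the setting of \cite{GVX1}, this is the extended monodromy of Section 3.2 of that paper.

\subsection{The Hecke ring}

\begin{prop}\label{prop-rank-one}
Suppose that $\dim\La=1$. Let $n=|W|$, and let $t\in\tB$ lift the counter-clockwise generator of $B$. There is a unique element:
\[
R=t^n+t^{n-1}c_{n-1}+\dots+t\,c_1+c_0\in\bZ[\tB],\qquad c_j\in\bZ[I],
\]
such that $\lambda(R)$ kills $\cM(L)$ for every $\bZ[I]$-module $L$. The coefficient $c_0$ is a unit. The two-sided ideal generated by $R$ is the common annihilator of the modules $\cM(L)$.
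\end{prop}

Let $J_\alpha\subset\bZ[\tB_\alpha]$ be this ideal for the representation $K_\alpha|V_\alpha$.

\begin{definition}
Let $J\subset\bZ[\tB]$ be the two-sided ideal generated by the images of all the $J_\alpha$ under \eqref{eq-local}. The Hecke ring is $\cH=\bZ[\tB]/J$.
\end{definition}

It suffices to take one $\alpha$ from each $W$-orbit. Regard $f_\alpha$ as a polynomial on $V_\alpha$, of degree $|W_\alpha|$. In the stable case $V_\alpha^{rs}=\{f_\alpha\ne0\}$, and a loop in this set defines an element of $\tB_\alpha$.

\begin{prop}\label{prop-explicit}
Assume that $K|V$ is stable.
\begin{enumerate}
\item[(i)] Suppose that $V_\alpha=\bC^r$ and $f_\alpha=x_1^{n_1}\cdots x_r^{n_r}$, with all $n_i>0$. Let $\gamma_i$ be the counter-clockwise loop around $\{x_i=0\}$. Then $J_\alpha$ is generated by $(\gamma_1-1)\cdots(\gamma_r-1)$.
\item[(ii)] Suppose that $f_\alpha$ is a non-degenerate quadratic form in $\delta+1\ge3$ variables. Let $t$ be the counter-clockwise generator of $\pi_1(V_\alpha^{rs})=\bZ$. Then $J_\alpha$ is generated by $(t-1)(t+(-1)^\delta)$.
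\end{enumerate}
\end{prop}

\subsection{Statement of the theorem}

\begin{thm}\label{thm-main}
Let $K|V$ be any polar representation, and let $\tK\to K$ be any covering.
\begin{enumerate}
\item[(i)] There are lifts $b_w\in\tB$ of the elements $w\in W$ which form a basis of $\cH$, both as a left and as a right $\bZ[I]$-module.
\item[(ii)] For every $\kk[I]$-module $L$ which is finitely generated over $\kk$, we have, functorially in $L$:
\[
\fF P_L\cong\IC\big(V^{rs},\,\cH\otimes_{\bZ[I]}L^\omega\big).
\]
\item[(iii)] For $b\in\tB$, the monodromy $\mu(b):P_L\to P_{bL}$ is given by:
\[
h\otimes v\mapsto\omega(b)\,hb^{-1}\otimes bv,\qquad h\in\cH,\ v\in L.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-hom}
The maps $\varphi\mapsto\mu(b_w)^{-1}\circ P_\varphi$ give an isomorphism onto the module of equivariant morphisms:
\[
\bigoplus_{w\in W}\Hom_{\kk[I]}(L,b_wL')\cong\Hom(P_L,P_{L'}).
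\]
In particular, let $\kk$ be a domain and let $\chi:I\to\kk^*$ be a character. Then $\End(P_\chi)$ is free of rank $|\operatorname{Stab}_W(\chi)|$ over $\kk$, with a basis of monodromy operators.
\end{cor}

\begin{proof}
The functors $\fF$ and $\IC$ are fully faithful. So the right hand side equals $\Hom_{\kk[I]}(L^\omega,\bigoplus_wb_w\otimes L'^{\,\omega})$. Now apply Theorem~\ref{thm-main}(iii).
\end{proof}

\begin{thm}\label{thm-converse}
Assume that $K|V$ is stable. Let $E$ be a $\kk[\tB]$-module which is finitely generated over $\kk$. Then $\fF^{-1}\IC(V^{rs},E)$ is supported on $\cN$ if and only if $JE=0$.

If $\kk$ is a field, this construction gives a bijection from the finite dimensional simple $\cH\otimes\kk$-modules to the simple $\bC^*$-conic equivariant perverse sheaves on $\cN$ whose Fourier transform has support $V$.
\end{thm}

\subsection{The case of a symmetric pair}

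\begin{cor}\label{cor-symmetric}
For every symmetric pair and every covering $\tK$, the ring $\cH$ is given by \eqref{eq-intro}. Theorems~\ref{thm-main}(ii) and \ref{thm-converse} remain true if $\Lp^*$ is identified with $\Lp$ by an invariant bilinear form, as in \cite{GVX1}.
\end{cor}

\begin{proof}
By \cite[Section 5.1]{GVX1}, $f_\alpha$ is a non-degenerate quadratic form in $\delta_\alpha+1$ variables, where $2\delta_\alpha$ is the total dimension of the restricted root spaces belonging to $\La_\alpha$. Apply part (i) of Proposition~\ref{prop-explicit} if $\delta_\alpha=1$, and part (ii) otherwise.

The two identifications differ by the complex conjugation of $\Lp$, which commutes with $K_\bR$. Take $a_0$ real. Conjugation then induces an automorphism of $\tB$ which fixes $I$ pointwise and sends $t_\alpha^\pm$ to $(t_\alpha^\mp)^{-1}$. It multiplies each relation in \eqref{eq-intro} by a unit, so it preserves $J$.
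\end{proof}

\section{Examples}\label{sec-examples}

In this section, $K$ is connected and $\tK$ is its universal cover. Let $\sigma_\alpha\in B$ be the common image of $t_\alpha^\pm$.

\subsection{The pair \texorpdfstring{$(Sp(2n),GL(n))$}{(Sp(2n),GL(n))}}
Here $\Lp$ consists of pairs $(x,y)$ of symmetric matrices, $\La$ consists of the pairs with $x=y$ diagonal, and $\delta_\alpha=1$ for all $\alpha$. For $n=1$, which is the pair $(SL(2),SO(2))$, we have $\tB=\bZ^2$, and the only relation is $(t^+-1)(t^--1)=0$.

Let $\kk=\bZ[u^{\pm1}]$. Let $\chi:\tB\to\kk^*$ send a loop to $u^m$, where $m$ is the winding number of $\det x$ along it. For a short simple root, $\chi(t_\alpha^\pm)=1$. For the long one, the values $\chi(t_\alpha^\pm)$ are $u$ and $1$. Since $\bZ[\tB]\otimes_{\bZ[I]}\chi\cong\chi\otimes\kk[B]$, we obtain $\fF P_\chi\cong\IC(\Lp^{rs},\chi\otimes\mathsf H)$ and $\End(P_\chi)\cong\mathsf H^{op}$. Here $\mathsf H$ is the Iwahori--Hecke algebra of type $C_n$ with relations:
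\[
(\sigma_\alpha-1)^2=0\ \ (\alpha\text{ short}),\qquad(u\sigma_\alpha-1)(\sigma_\alpha-1)=0\ \ (\alpha\text{ long}).
\]

\subsection{Split simply laced pairs}
Let $G$ be simple, simply connected and simply laced, of rank at least two. Let the involution be split, and let $\kk=\bC$. We recall some standard facts; see \cite[Sections 3, 4]{ABPTV}. The covering $\tK\to K$ has kernel $\{1,\zeta\}$. For a simple root $\alpha$, let $n_\alpha\in\tK$ be the rotation through $\pi/2$ in the one-parameter subgroup covering the $SO(2)$ of $\alpha$, and put $m_\alpha=n_\alpha^2$. The $n_\alpha$ satisfy the braid relations, the $m_\alpha$ generate $I$, and $m_\alpha^2=\zeta$. Conjugation by $m_\beta$ inverts $n_\alpha$ if $\alpha$ and $\beta$ are adjacent, and fixes it otherwise. Rotation through $\phi$ acts on the two branches in $V_\alpha$ by $e^{\pm2\bi\phi}$. So, with a suitable labeling, $t_\alpha^\pm=(n_\alpha^{\pm1},\sigma_\alpha)$.

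Call an object \emph{genuine} if $\zeta$ acts on it by $-1$. In $\cC=\bC[I]/(\zeta+1)$, put $e_\alpha=(1+m_\alpha)/\sqrt2$. Then $e_\alpha^2=m_\alpha$ and $e_\alpha+e_\alpha^{-1}=\sqrt2$. The $e_\alpha$ satisfy the braid relations, since $e_\alpha e_\beta e_\alpha=(m_\alpha+m_\beta)/\sqrt2$ for adjacent roots. Conjugation by $e_\alpha$ and conjugation by $n_\alpha$ agree on every $m_\beta$. Therefore the elements $T_\alpha=t_\alpha^+e_\alpha^{-1}$ commute with $\cC$ and satisfy the braid relations, and $\bC[\tB]/(\zeta+1)\cong\bC[B]\otimes\cC$. Since $t_\alpha^\pm=T_\alpha e_\alpha^{\pm1}$, the relations \eqref{eq-intro} become $T_\alpha^2-\sqrt2\,T_\alpha+1=0$. After rescaling $T_\alpha$, this reads $(T_\alpha-1)(T_\alpha+\bi)=0$. Thus:
\[
(\cH\otimes\bC)/(\zeta+1)\cong\mathsf H_\bi(W)\otimes\cC,
\]
where $\mathsf H_\bi(W)$ is the Iwahori--Hecke algebra with parameter $\bi$. For a genuine irreducible $L$ we obtain:
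\[
\fF P_L\cong\IC(\Lp^{rs},\mathsf H_\bi(W)\otimes L),\qquad\End(P_L)\cong\mathsf H_\bi(W)^{op}.
\]
By Theorem~\ref{thm-converse}, the genuine character sheaves of full support correspond to pairs consisting of a simple $\mathsf H_\bi(W)$-module and a simple $\cC$-module. For $G=SL(n)$, the former are indexed by the $4$-regular partitions of $n$ \cite{DJ}, and $\cC$ is the even Clifford algebra of $\bC^n$, which has $\gcd(n,2)$ simple modules.

\section{Proofs of key preliminary results}\label{sec-key}

\subsection{Critical points}

\begin{proof}[Proof of Lemma~\ref{lemma-critical}]
A point $x\in X_{sa}$ is critical exactly when $q=p-x$ is normal to $X_{sa}$ at $x$. This holds at the points of $sWa$, and there $|\rho_p|\le s|a|$. Conversely, let $x$ be critical, with $|q|\ge|p|-2\epsilon$. Expanding $|p|^2=|x+q|^2$ and using \eqref{eq-normal}, we find:
\[
|x|^2\le|p|^2-(|q|-s|a|)^2+s^2|a|^2=O(\epsilon).
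\]
So $q$ is a point of $K\cdot\La$ close to $p$. By \eqref{eq-luna}, we can write $q=\exp(\xi)q_0$, with $q_0\in\La$ close to $p$, and with $\xi$ small in a fixed complement to $\Lm$ in $\Lk$. We have $\la p-q,\xi q\ra=0$ by \eqref{eq-normal}, and $\la p-q_0,\xi q_0\ra=0$ because $\La\perp\Lk\cdot\La$. Expanding in $\xi$ gives:
\[
|\xi q_0|^2=O\big(|\xi|^2(|p-q_0|+|\xi|)\big).
\]
But $|\xi q_0|$ is bounded below by a fixed positive multiple of $|\xi|$. Hence $\xi=0$, and $x\in\La\cap X_{sa}=sWa$.

In the chart $(\xi,u)\mapsto s\exp(\xi)(a+u)$, the quadratic part of $|x-p|^2$ at $sa$ is:
\[
s^2|u|^2+s^2\big(|\xi a|^2+\re\la\xi^2a,a\ra\big)-s\re\la\xi^2a,p\ra.
\]
The bilinear form $\la\xi'\xi a,p\ra=\la\xi a,\xi'^*p\ra$ on $\Lk/\Lm$ is symmetric, since $[\xi',\xi]a\perp p$. It is non-degenerate, since $\Lk\cdot a=\Lk\cdot p$. Its real part therefore has signature $(d,d)$. So, for small $s$, the Hessian is non-degenerate of index $d$. The same applies with $wa$ in place of $a$.
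\end{proof}

\subsection{Fourier transform of the nearby cycles}

\begin{proof}[Proof of Proposition~\ref{prop-fourier}]
\emph{Step 1: the restriction to $V^{rs}$.} Let $p\in\La^{rs}$. The set $\{\rho_p\ge0\}$ is given by $|x|^2\ge2\re\la x,p\ra$. The complement in it of $\{\re\la x,p\ra\le0\}$ is fibered into closed radial half-lines, on which $P_L$ is constant. Hence:
\[
(\fF P_L)_p\cong R\Gamma_c(\{\rho_p\ge0\};P_L)[\dim V].
\]
Let $j_+$ denote the inclusion of $\{s>0\}$ into $\{s\ge0\}$. Then $P_L$ is the restriction to $s=0$ of $j_{+*}(F_L|_{s>0})[-1]$. Let $p$ range over a relatively compact $W$-stable open subset of $\La^{rs}$, and let $s$ be small. Let $\cB$ be the direct image of the last sheaf, with $p$ as a parameter, under the proper map $(x,p,s)\mapsto(r,p,s)$, where $r=\rho_p(x)$. Then $\cB=j_{+*}j_+^*\cB$. By Lemma~\ref{lemma-critical}, $\cB$ is locally constant on $\{r>-2\epsilon,\ |r|>s|a_0|\}$ for $s>0$, and therefore also for $s\ge0$.

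At $s=0$, the half-open intervals $[-\epsilon,0)$ and $[\epsilon,\infty)$ thus carry no compactly supported cohomology. So:
\[
R\Gamma_c(\{\rho_p\ge0\};P_L)\cong R\Gamma_c([-\epsilon,\epsilon);\cB_{p,0}).
\]
The complexes $R\Gamma_c([-\epsilon,\epsilon);\cB_{p,s})$ are the stalks of a sheaf in the variables $(p,s)$. As $\cB$ is locally constant near $r=\pm\epsilon$, this sheaf is again the direct image of its restriction to $s>0$. By Poincar\'e--Lefschetz duality, that restriction is the local system $\cM(p,a_0)$, placed in degree $\dim X-d$. All of these identifications are $\tN_\bR$-equivariant. Since $\fF P_L$ is equivariant, we conclude that:
\[
\fF P_L|_{V^{rs}}\cong\cM(L)[\dim V^{rs}].
\]
The same argument applies with $a$ as a further parameter. So wherever a monodromy in the family is defined on the nearby cycles themselves, as in \cite{GVX1} or when $\dim\La=1$, it induces $\mu$.

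\emph{Step 2: passing to $V\times\bC$.} Let $j:V\times\bC^*\to V\times\bC$ be the inclusion, and let $\cA$ be either $j_!F_L$ or $j_*F_L$. This is a $\bC^*$-conic perverse sheaf, and its vanishing cycle sheaf with respect to $s$ is $P_L$ in both cases. Write $(p,\tau)$ for the variables dual to $(x,s)$. Over $s\ne0$, a covector $(p,\tau)$ in $\MS(\cA)$ is conormal to $\cX$. By \eqref{eq-normal}, it satisfies $p\in K\cdot\La$ and $|\tau|\le|a_0||p|$. Over $s=0$, the component $p$ is a limit of such components, by \cite[Proposition 6.3.2]{KS}.

By \eqref{eq-ss}, it follows that $\fF\cA$ is supported on $\overline{V^{rs}}\times\bC$, and that its micro-support has $s=0$ over the region $|\tau|>|a_0||p|$. In that region, $\fF\cA$ is therefore locally a pullback from $V$ \cite[Proposition 5.4.5]{KS}. We claim that:
\begin{equation}\label{eq-slice}
\fF P_L\cong(\fF\cA)|_{\tau=1}[-1]\quad\text{on the ball }|a_0||p|<1.
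\end{equation}
Indeed, the specialization $\cA'$ of $\cA$ along $s=0$ is the limit of the conic sheaves $\cA(x,us)$ as $u\to0^+$, in the sense of direct image from $u>0$ followed by restriction to $u=0$. The Fourier transform commutes with these operations on the parameter \cite[Proposition 3.7.13]{KS}, and it takes $\cA(x,us)$ to $(\fF\cA)(p,\tau/u)$. For $p$ in the ball, $\tau$ near $1$, and $u$ small, this family is constant. So $\fF\cA'$ and $\fF\cA$ have the same restriction to $\tau=1$ over the ball. On the other hand, $\cA'$ is conic in $x$ and $s$ separately, so we may transform it in one variable at a time. Transforming in $s$ and setting $\tau=1$ gives the vanishing cycles of $\cA$, up to a shift \cite[Proposition 8.6.3]{KS}. This proves \eqref{eq-slice}. In particular, $\fF P_L$ is supported on $\overline{V^{rs}}$.

\emph{Step 3: the boundary.} Put $Z=V-V^{reg}$ and $\cA=j_!F_L$. Let $\fF Q$ be the largest quotient of $\fF\cA$ supported on $Z\times\bC$. The restriction $j^*Q$ is a quotient of $F_L$, hence a shifted local system on $\cX$. If it were non-zero, $\MS(Q)$ would contain covectors with $p\in V^{rs}$, contradicting \eqref{eq-ss}. So $Q$ is a quotient of $j_!F_L$ supported on $s=0$, and $Q=0$. Thus the restriction of $\fF\cA$ to $Z\times\bC$ lies in strictly negative perverse degrees. By Step 2, so does the restriction of $\fF P_L$ to $Z$ near the origin, and hence everywhere, by conicity. The same argument with subobjects of $j_*F_L$ shows that the $!$-restriction of $\fF P_L$ to $Z$ lies in strictly positive perverse degrees. As $\overline{V^{rs}}-Z=V^{rs}$, the proposition follows.
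\end{proof}

\subsection{A basis of the Morse group}
In this subsection the coefficients are arbitrary. We identify their restrictions to $X_a$ and $X_{sa}$ by radial transport. Put $h(p,a)=\max_w\re\la wa,p\ra$. There is a natural map:
\begin{equation}\label{eq-kappa}
\kappa:H_d\big(X_a,\,X_a\cap\{\re\la x,p\ra>h(p,a)\}\big)\to\cM(p,a),
\end{equation}
given by multiplying a relative cycle by a sufficiently small $s$. Indeed, we have:
\begin{equation}\label{eq-scale}
|sx-p|^2-|p|^2=s\,(s|x|^2-2\re\la x,p\ra).
\end{equation}
So the rescaled boundary lies in the open set where $\rho_p$ is smaller than its minimum on $sWa$, and this set retracts onto $X_{sa}\cap\{\rho_p\le-\epsilon\}$. The map $\kappa$ is compatible with $\tN_\bR$ and with continuous families of cycles.

Suppose that $a$ is the unique point of $Wa$ nearest to $p$. A \emph{test disk} for $(p,a)$ is a smooth map $\Delta$ from an oriented closed $d$-disk to $X_a$, taking the center to $a$, such that $\re\la\Delta,p\ra$ has a non-degenerate minimum at the center and is strictly larger elsewhere. The center is also critical for $|\Delta|^2$. By \eqref{eq-scale}, for small $s$ the function $\rho_p$ has a unique, non-degenerate maximum on $s\Delta$, at the center. So $s\Delta$ is a descending disk at the lowest critical point $sa$. Hence $v\mapsto\kappa(\Delta\otimes v)$ identifies the stalk of the coefficients at $a$ with the first step of the Morse filtration. We denote this subgroup by $\cM_{\min}(p,a)\subset\cM(p,a)$. It does not depend on $\Delta$.

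Fix an invariant inner product on $\Lk_\bR$, and orient the orthogonal complement of $\Lm_\bR$. For $\xi$ in the unit ball of this complement, put $\Delta_a(\xi)=\exp(\bi\xi)a$. The function $\la\Delta_a(\xi),a\ra=|\exp(\bi\xi/2)a|^2$ is strictly convex along rays, and it has a critical point at $0$ with Hessian $|\xi a|^2$. So $\Delta_a$ is a test disk for $(a,a)$. These disks vary continuously with $a$, and $\tN_\bR$ permutes them, changing orientations by $\omega$. We obtain an injective $I$-map:
\[
\iota:L^\omega\to\cM(L),
\]
functorial in $L$, with image $\cM_{\min}(a_0,a_0)$. For a $\tB$-module $E$, it extends to a map of equivariant local systems on the diagonal $p=a$. This means that:
\begin{equation}\label{eq-diagonal}
\lambda(b)\,\mu(b)\,\iota(v)=\iota(b\cdot v),\qquad b\in\tB,\ v\in E^\omega.
\end{equation}

Let $O=Wa_0$. Let $\La^\circ\subset\La$ be the complement of the real hyperplanes $\La_\alpha+\bR y$, for all $\alpha$ and all $y\in O$. If $p\in\La^\circ$, then every segment $[y,p]$ lies in $\La^{rs}$. We also write $[y,p]$ for parallel transport along this segment. Fix $p_1\in\La^\circ$. For $w\in W$, let $b_w\in\tB$ consist of a lift of $w$ to $\tW$, and the path $[wa_0,p_1]$ followed by $[p_1,a_0]$.

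For $y\in O$ and $S\subset O$, define:
\[
\begin{gathered}
S(y,p)=\{y'\in O\mid|p-y'|<|p-y|\},\\
\Omega_S=\{p\in\La^{rs}\mid|p-y'|<|p-y''|\text{ for all }y'\in S,\ y''\in O-S\}.
\end{gathered}
\]
Note that every $p\in\La^{rs}$ lies in the open set $\Omega_{S(y,p)}$. For $y'\ne y$, the function $|p-y|^2-|p-y'|^2$ is affine in $p$ and negative at $p=y$. Therefore:
\begin{equation}\label{eq-monotone}
\begin{gathered}
\text{as $p$ moves along a ray from $y$, the set $S(y,p)$ increases,}\\
\text{and each $y'\neq y$ enters it immediately after a tie $|p-y'|=|p-y|$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop-basis}
For every $\bZ[I]$-module $L$, we have $\cM(L)=\bigoplus_{w\in W}\lambda(b_w)\,\iota(L^\omega)$.
\end{prop}

\begin{proof}
By \eqref{eq-scale}, the critical values $\rho_p(sy)$, $y\in O$, are ordered like the distances $|p-y|$. For $p\in\Omega_S$, pick a level $r$ separating the critical values of $S$ from the others, and put:
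\[
\cM_S(p)=H_d(X_{sa_0}\cap\{\rho_p\le r\},\,X_{sa_0}\cap\{\rho_p\le-\epsilon\};\,L).
\]
All critical points have index $d$, so $\cM_S$ is a local subsystem of $\cM(\,\cdot\,,a_0)$ over $\Omega_S$. Put $\Lambda_y=\cM_{\{y\}}(y)$. For $y=wa_0$, this is the translate of $\iota(L^\omega)$ by a lift of $w$. We must show that $\cM(p_1,a_0)=\bigoplus_y[y,p_1]\Lambda_y$. This assertion is unchanged by a small perturbation of $p_1$. So we may assume that the distances $|p_1-y|$ are distinct.

It then suffices to prove the following for each $y$. At every point $q\in[y,p_1]$ where $y$ is tied with no other point of $O$, we have:
\[
\cM_{S(y,q)\cup\{y\}}(q)=\cM_{S(y,q)}(q)\oplus[y,q]\Lambda_y.
\]
This is true at $q=y$, and it persists between consecutive ties. Let $q_0$ be a point where a tie occurs. Put $S=S(y,q_0)$, and let $T\ni y$ be the set of points of $O$ at distance $|q_0-y|$ from $q_0$. Choose two levels close to the common critical value of $T$, one on each side. Between them, the descending disks of the points of $sT$ are small and disjoint, and they vary continuously with $q$ near $q_0$. They give a decomposition of local systems near $q_0$:
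\[
\cM_{S\cup T}/\cM_S=\bigoplus_{y'\in T}\Phi_{y'}.
\]
By \eqref{eq-monotone}, just before $q_0$ we have $\cM_{S\cup\{y\}}/\cM_S=\Phi_y$. So $[y,q]\Lambda_y$ maps isomorphically onto $\Phi_y$. Just after $q_0$ we have $S(y,q)=S\cup T-\{y\}$, and $\cM_{S(y,q)}/\cM_S$ is the sum of the other $\Phi_{y'}$. So the assertion persists across $q_0$.
\end{proof}

\begin{cor}\label{cor-generate}
Take coefficients in a $\tB$-module $E$. Suppose that $a$ is the unique point of $Wa$ nearest to $p$, and that $[a,p]\subset\La^{rs}$. Then $\cM(p,a)$ is generated by the translates of $\cM_{\min}(p,a)$ under the monodromy in the family.
\end{cor}

\begin{proof}
For $p=a=a_0$, combine Proposition~\ref{prop-basis} with \eqref{eq-diagonal}. In general, move $p$ along the segment to $a$, and then move along the diagonal to $(a_0,a_0)$. The subgroup $\cM_{\min}$ is parallel along this path.
\end{proof}

\subsection{The relations in rank one}

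\begin{proof}[Proof of Proposition~\ref{prop-rank-one}]
The argument changes by less than $\pi$ in absolute value along each segment $[y,p_1]$. So the $b_w$ are, modulo $I$, $n$ consecutive powers of $t$. Applying powers of $t$ to Proposition~\ref{prop-basis}, we find:
\[
\cM(L)=\bigoplus_{j=0}^{n-1}\lambda(t^j)\,\iota(L^\omega)=\bigoplus_{j=1}^{n}\lambda(t^j)\,\iota(L^\omega).
\]
Take $L^\omega=\bZ[I]$. The first decomposition gives a unique $R$ of the stated form which kills $\iota(1)$. By functoriality, $R$ kills $\iota(L^\omega)$ for every $L$. Comparing the two decompositions modulo the terms with $0<j<n$, we see that left multiplication by $c_0$ is bijective on $\bZ[I]$. So $c_0$ is a unit. By Corollary~\ref{cor-generate}, $R$ kills $\cM(E)$ for every $\tB$-module $E$. By \eqref{eq-induced}, it kills every $\cM(L)$.

Let $\Lambda$ be an $I$-stable subgroup of a $\tB$-module killed by $R$. Since $R$ is monic and $c_0\Lambda=\Lambda$, we have:
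\begin{equation}\label{eq-shift}
\Lambda+t\Lambda+\dots+t^{n-1}\Lambda=t\Lambda+\dots+t^{n-1}\Lambda+t^n\Lambda.
\end{equation}
Hence $\bigoplus_{0\le j<n}t^j\bZ[I]$ surjects onto $\bZ[\tB]/(R)$. No non-zero element of this sum kills $\iota(1)$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-explicit}]
We may assume that $K|V=K_\alpha|V_\alpha$. The image in $B=\bZ$ of a loop is the winding number of $f$. So each of the proposed generators has the form of $R$, up to a right factor in $I$. By uniqueness, it suffices to show that it kills every $\cM(L)$.

Formula \eqref{eq-morse} makes sense for all $p\in K_\bR\cdot\La^{rs}$, and the inclusion of this set into $V^{rs}$ is a homotopy equivalence. Neither that formula nor its comparison with $(\fF P_L)_p$ uses the equivariant structure. So the action of $\pi_1(V^{rs})$ on $\cM(L)$ depends only on the underlying local system on $X$. The functor $\cM$ is exact and commutes with direct sums. We may therefore take $L$ to be the regular representation of the fundamental group $\pi$ of a component of $X$. In case (i), $\pi$ is free abelian, and in case (ii) it is trivial. Thus $L$ has rank one over the admissible coefficient ring $\kk=\bZ[\pi]$, and we can argue with $P_L$.

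In case (i), the coordinate axes are orthogonal, being distinct weight spaces of $K^0$. The sheaf $P_L$ is constructible with respect to the coordinate stratification, and supported on $\bigcup_i\{x_i=0\}$. If a perverse sheaf $F$ is supported on $Z_1\cup Z_2$, and $j$ is the inclusion of the complement of $Z_2$, then ${}^pH^0j_!j^*F\to F$ has image supported on $Z_1$ and cokernel supported on $Z_2$. Hence $P_L$ has a filtration of length $r$ whose $i$-th subquotient is supported on $\{x_i=0\}$. The Fourier transform of this subquotient is constant in the $i$-th coordinate, so $\gamma_i$ acts trivially on it. The claim follows.

In case (ii), $L$ is the constant sheaf $\bZ$ on a quadric. The relation is then \cite[Theorem 3.7(i)]{GVX1}, for the rank one symmetric pair with $G=SO(\delta+2)$. It is unchanged, up to a unit, if $t$ is replaced by $t^{-1}$, so the identification of $V^*$ with $V$ does not matter.
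\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We first show that the relations of rank one hold in $\cM(L)$. We then show that there are no further relations.

\subsection{Reduction to rank one}

\begin{prop}\label{prop-relations}
The ideal $J$ kills $\cM(L)$ for every $\bZ[I]$-module $L$.
\end{prop}

\begin{proof}
By \eqref{eq-induced}, we may take coefficients in a $\tB$-module $E$. Fix $\alpha$ and $z$ as in Section~\ref{subsec-slices}. Let $p'$ range over the unit circle of $\La_\alpha^\perp$, and fix a point $e$ of this circle. Choose $s$ and $\epsilon<1$ as in Lemma~\ref{lemma-critical} for $K_\alpha|V_\alpha$, so that $s<\epsilon/2$. Let $X'\subset V_\alpha$ be the fiber of $f_\alpha$ through $se$. The Morse groups $\cM'(p')$ of $V_\alpha$ are the homology groups of the compact pairs:
\[
(X'_+,X'_-)=(X'\cap\{\rho_{p'}\le\epsilon\},\ X'\cap\{\rho_{p'}\le-\epsilon\}).
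\]
Note that $\re\la x',p'\ra\ge-\rho_{p'}(x')$. Let $D$ be the disk of all $\xi\in\Lk_\bR$ which are orthogonal to $\Lk_{\alpha,\bR}$ and satisfy $|\xi z|\le2$. For small $\nu>0$, put $a=z+\nu se$ and $p=z+\nu p'$, and define:
\[
\Theta:D\times X'\to X_a,\qquad\Theta(\xi,x')=\exp(\bi\nu\xi)(z+\nu x').
\]
The vectors $x'$ and $p'$ are orthogonal to $z$ and to $\Lk\cdot z$, and $z\perp\Lk\cdot z$. Therefore:
\begin{equation}\label{eq-expand}
\nu^{-2}\big(\re\la\Theta(\xi,x'),p\ra-|z|^2\big)=\tfrac12|\xi z|^2+\re\la x',p'\ra+O(\nu),
\end{equation}
in the $C^2$ sense on compact sets. The main term is at least $\epsilon$ on $(\partial D\times X'_+)\cup(D\times X'_-)$. For small $\nu$, the maximum defining $h(p,a)$ is attained on $W_\alpha$, so $h(p,a)\le|z|^2+\nu^2s$. Hence, for small $\nu$, we can use \eqref{eq-kappa} to define:
\[
\vartheta:\cM'(p')\to\cM(p,a),\qquad c\mapsto\kappa\,\Theta_*(D\times c).
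\]
Here $\cM'$ has coefficients in the $I$-module $E_a$.

The maps $\vartheta$ form a morphism of local systems on the circle. It is equivariant for $\tN_\bR\cap\tK_\alpha$, up to the orientation character of $D$. That character is the determinant on $\Lk_\bR/\Lk_{\alpha,\bR}$, so it comes from a character of $\pi_0(K_\alpha)$. We absorb it into the equivariant structure of the coefficients of $\cM'$. Then $\vartheta$ is a map of $\tB_\alpha$-modules. By the definition of $J_\alpha$, its image is killed by $J_\alpha$.

Now take $p'=e$. Let $\Delta'\subset X'$ be the descending disk of $\rho_e$ at its lowest critical point $se$, continued down to the level $-\epsilon$. On $X'$ we have $|x'|\ge s$, and $2\re\la x',e\ra=|x'|^2+1-|x'-e|^2$. So $\re\la x',e\ra$ has a unique, non-degenerate minimum on $\Delta'$, at the center. The center of $D\times\Delta'$ is critical for $\re\la\Theta,p\ra$, because $p$ is normal to $X_a$ at $a$. By \eqref{eq-expand}, for small $\nu$ the restriction of $\Theta$ to $D\times\Delta'$ is a test disk for $(p,a)$. So the image of $\vartheta$ contains $\cM_{\min}(p,a)$, and $J_\alpha$ kills this subgroup. The action of $J_\alpha$ commutes with the monodromy in the family. By Corollary~\ref{cor-generate}, $J_\alpha$ kills all of $\cM(p,a)$.
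\end{proof}

\subsection{Straightening paths}

\begin{prop}\label{prop-span}
Let $E$ be an $\cH$-module, and let $\Lambda\subset E$ be an $I$-stable subgroup. Then $\sum_wb_w\Lambda$ is a $\tB$-submodule containing $\Lambda$. In particular, $\cH=\sum_wb_w\bZ[I]$.
\end{prop}

\begin{proof}
View $E$ as a $\tW$-equivariant local system on $\La^{rs}$. For $y\in O$, let $\Lambda_y\subset E_y$ be the $\tW$-translate of $\Lambda$. For $S\subset O$ and $p\in\La^\circ$, put:
\[
F_S(p)=\sum_{y\in S}[y,p]\Lambda_y\subset E_p.
\]
We prove the following claim by induction on $|S|$: \emph{the groups $F_S(p)$, for $p\in\La^\circ\cap\Omega_S$, extend to a local subsystem $F_S$ of $E$ over $\Omega_S$.} For $S=O$ we have $\Omega_S=\La^{rs}$, and $F_O$ is $\tW$-stable by construction. Its stalk at $a_0$ is $\sum_wb_w\Lambda$, and $b_1\Lambda=\Lambda$. So the claim implies the proposition.

The claim is clear for $S=\emptyset$. In general, let $\Sigma$ be the union of the pairwise intersections of distinct real hyperplanes of the form $\La_\alpha+\bR y$. It has real codimension at least two, so it does not disconnect any ball. It therefore suffices to show that $F_S(p)$ is independent of $p\in\La^\circ$ near a given point $p_0\in\Omega_S-\Sigma$, in a local trivialization of $E$.

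Fix $y\in S$, and put $S'=S(y,p_0)\subset S-\{y\}$. By induction, $F_{S'}$ is constant near $p_0$, and it is contained in $F_S(p)$. So it suffices to show that:
\begin{equation}\label{eq-goal}
F_{S'}+[y,p]\Lambda_y\ \text{ is independent of $p\in\La^\circ$ near $p_0$.}
\end{equation}
This is clear if $[y,p_0]\subset\La^{rs}$. Otherwise, the segment meets some $\La_\alpha$ at a point $z$, and $p_0\in\La_\alpha+\bR y$. A real hyperplane contains only one complex hyperplane, and $p_0\notin\Sigma$. So $\alpha$ and $z$ are unique.

Put $n=|W_\alpha|$. Let $\ell$ be the linear form on $\La$ with kernel $\La_\alpha$ and $\ell(y)=1$. For $0\le j\le n$, let $y_j\in W_\alpha y$ be the point with $\ell(y_j)=e^{2\pi\bi j/n}$. Thus $y_0=y_n=y$. Each half-open segment $[y_j,z)$ is a translate of $[y,z)$, so it lies in $\La^{rs}$. Pick $q\in(z,p_0]$ very close to $z$, so that $\ell(q)<0$. Define $\Lambda_j\subset E_q$ by transporting $\Lambda_{y_j}$ along $[y_j,z)$ into a small ball around $z$, and then to $q$ inside this ball, with $\arg\ell$ changing from $2\pi j/n$ to $\pi$.

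By equivariance, $\Lambda_{j-1}=t\Lambda_j$, where $t\in\tB_\alpha$ lifts the counter-clockwise generator and acts on $E_q$. Since $J_\alpha$ kills $E$, equation \eqref{eq-shift} gives:
\begin{equation}\label{eq-cross}
\Lambda_0+\sum_{0<j<n}\Lambda_j=\Lambda_n+\sum_{0<j<n}\Lambda_j.
\end{equation}
The values of $[y,p]\Lambda_y$ on the two sides of $\La_\alpha+\bR y$ are $[q,p_0]\Lambda_0$ and $[q,p_0]\Lambda_n$. By \eqref{eq-cross}, assertion \eqref{eq-goal} will follow once we show that $[q,p_0]\Lambda_j\subset F_{S'}(p_0)$ for $0<j<n$.

For such $j$, the segment $[y_j,q]$ lies in $\La^{rs}$, and $\Lambda_j=[y_j,q]\Lambda_{y_j}$. The points $y_j$ and $y$ are equidistant from $z$, so $y_j\in S(y,q)$, by \eqref{eq-monotone}. Also by \eqref{eq-monotone}, all the sets $S(y,q')$ with $q'\in[q,p_0]$ are contained in $S'$. So the induction hypothesis applies to them. Approximating $q$ by points of $\La^\circ$, we obtain:
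\[
\Lambda_j\subset F_{S(y,q)}(q).
\]
Now let $q'$ move from $q$ to $p_0$. As long as $S(y,q')$ is constant, the group $F_{S(y,q')}(q')$ is parallel. Suppose that this set equals $S_1$ up to and including a point $q_1$, and equals $S_2\supset S_1$ just after it. Then $F_{S_1}$ is a local subsystem on a full neighborhood of $q_1$. Moreover, $F_{S_1}\subset F_{S_2}$ on $\Omega_{S_1}\cap\Omega_{S_2}$, since this holds at the points of $\La^\circ$. So the groups $F_{S(y,q')}(q')$ increase under parallel transport. Hence $[q,p_0]\Lambda_j\subset F_{S'}(p_0)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $L$ be any $\bZ[I]$-module. By Proposition~\ref{prop-relations}, we have maps:
\[
\bigoplus_{w\in W}L^\omega\longrightarrow\cH\otimes_{\bZ[I]}L^\omega\longrightarrow\cM(L),
\]
given by $(v_w)\mapsto\sum b_w\otimes v_w$ and $h\otimes v\mapsto\lambda(h)\iota(v)$. The first map is surjective, by Proposition~\ref{prop-span}. The composition is bijective, by Proposition~\ref{prop-basis}. So both maps are bijective.

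Taking $L^\omega=\bZ[I]$ shows that the $b_w$ form a right basis of $\cH$. They also form a left basis, because they normalize $I$. This proves (i). Part (ii) now follows from Proposition~\ref{prop-fourier}. For (iii), apply \eqref{eq-diagonal} to the module \eqref{eq-induced}. Since $\lambda$ and $\mu$ commute, we obtain:
\[
\mu(b)\,\lambda(h)\,\iota(v)=\omega(b)\,\lambda(hb^{-1})\,\iota(bv).
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm-converse}}\label{sec-converse}

In this section $K|V$ is stable, and we write $\IC(E)=\IC(V^{rs},E)$. Call $E$ \emph{admissible} if $\fF^{-1}\IC(E)$, or equivalently $\fF\IC(E)$, is supported on $\cN$. The functor $\IC$ preserves surjections, so quotients of admissible modules are admissible. If $JE=0$, then $E$ is a quotient of $\cH\otimes_{\bZ[I]}E$. It is therefore admissible, by Theorem~\ref{thm-main}.

It remains to show that $J$ kills every admissible $E$. By the Krull intersection theorem, $E$ embeds into the product of its quotients by the powers of the maximal ideals of $\kk$. So we may assume that $E$ has finite length over $\kk$.

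\subsection{The case of rank one}
Suppose that $\dim\La=1$, so that $V^{rs}=\{f\ne0\}$ is a single orbit of $K\times\bC^*$. For a $\bC^*$-conic equivariant perverse sheaf $F$ on $V$, the restriction of $\fF F$ to $V^{rs}$ is a shifted local system. Let $m(F)$ be its stalk at $a_0$. The functor $m$ is exact, and $E$ is admissible if and only if $m(\IC(E))=0$.

Let $E$ be any $\kk[\tB]$-module of finite length over $\kk$. Write $j_*E$ for the direct image of $E[\dim V]$ from $V^{rs}$ to $V$; it is perverse. The nearby cycle sheaf of $E$ with respect to $f$ is $P_E$, and its monodromy is $\mu(t)$. The restriction of $j_*E$ to $\cN$ is the cone of $\mu(t)-1$ on $P_E$, and $j_*E/\IC(E)$ is the cokernel of this map. By Theorem~\ref{thm-main}(iii), we obtain:
\begin{equation}\label{eq-coinv}
m(j_*E)\big/m(\IC(E))\cong\cH\otimes_{\bZ[\tB]}E^\omega=E^\omega/JE^\omega.
\end{equation}

There is an integer $c$, independent of $E$, such that $\length m(j_*E)=c\cdot\length E$. Indeed, the Euler characteristic of a stalk of $\fF F$ depends only on the Euler characteristics of the stalks of $F$, and it does so linearly. For $F=j_*E$, the latter are $(-1)^{\dim V}\length E$ on $V^{rs}$, and zero on $\cN$. By Theorem~\ref{thm-main}(i), there is a non-zero $E$ of finite length with $JE^\omega=0$: take $E^\omega=\cH\otimes_{\bZ[I]}L$, with $L$ a residue field of $\kk$. For this $E$, equation \eqref{eq-coinv} shows that $c\ge1$.

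Now let $E$ be admissible. Then \eqref{eq-coinv} gives $\length(E^\omega/JE^\omega)\ge\length E$, so $JE^\omega=0$. By the first paragraph of this section, $E^\omega$ is admissible as well. Applying the same argument to $E^\omega$, we find that $JE=0$.

\subsection{The general case}
Let $E$ be admissible, and fix $\alpha$ and $z$ as in Section~\ref{subsec-slices}. The fiber of $\MS(\IC(E))$ over $z$ lies in $\cN$, by \eqref{eq-ss}. By equivariance, it also lies in $(\Lk\cdot z)^\perp=V_z$. The only point of $\La/W_\alpha$ above $0\in\La/W$ is $0$, so:
\[
\cN\cap V_z=\cN_\alpha\subset V_\alpha.
\]
Hence $z+V_\alpha$ is non-characteristic for $\IC(E)$ near $z$. By \cite[Proposition 5.4.13, Corollary 10.3.16]{KS}, the shifted restriction $F$ of $\IC(E)$ to $z+V_\alpha$ is perverse near $z$, and the fiber of $\MS(F)$ over $z$ lies in $\cN_\alpha$.

Identify $z+V_\alpha$ with $V_\alpha$. Near the origin, $F$ restricts on $V_\alpha^{rs}$ to the shifted local system attached to the $\tB_\alpha$-module $E$. So $\IC(V_\alpha^{rs},E)$ is a subquotient of $F$ near the origin. The micro-support of a subquotient of a perverse sheaf is contained in that of the sheaf, as follows from \cite[Theorem 10.3.12]{KS}. So the fiber of $\MS(\IC(V_\alpha^{rs},E))$ over the origin lies in $\cN_\alpha$. By \eqref{eq-ss}, this fiber is the support of the Fourier transform. Thus $E$ is admissible for $K_\alpha|V_\alpha$, and $J_\alpha E=0$ by the case of rank one. Since $\alpha$ was arbitrary, $JE=0$.

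Finally, let $\kk$ be a field, and let $Q$ be a simple $\bC^*$-conic equivariant perverse sheaf on $\cN$. As above, the fiber of $\MS(\fF Q)$ over a point of $\La^{rs}$ lies in $\cN\cap\La=\{0\}$. So $\fF Q$ is a shifted local system on $V^{rs}$. If its support is $V$, then $\fF Q=\IC(E)$ for a unique simple $E$, and $E$ is admissible. This gives the asserted bijection. \qed

\begin{thebibliography}{ABPTV}

\bibitem[Ac]{Ac}
P. N. Achar, {\it Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[ABPTV]{ABPTV}
J. Adams, D. Barbasch, A. Paul, P. Trapa and D. Vogan, Unitary Shimura correspondences for split real groups, J. Amer. Math. Soc. {\bf 20} (2007), 701--751.

\bibitem[AF]{AF}
A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, Ann. of Math. {\bf 69} (1959), 713--717.

\bibitem[BNS]{BNS}
G. Bellamy, T. Nevins and J. T. Stafford, Invariant holonomic systems on symmetric spaces and other polar representations, arXiv:2109.11387.

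\bibitem[BMR]{BMR}
M. Brou\'e, G. Malle and R. Rouquier, Complex reflection groups, braid groups, Hecke algebras, J. Reine Angew. Math. {\bf 500} (1998), 127--190.

\bibitem[CCPP]{CCPP}
E. Chavli, M. Chlouveraki, G. Pfeiffer and K. Psaromiligkos, The BMM symmetrising trace conjecture holds for all complex reflection groups, arXiv:2611.21912.

\bibitem[DK]{DK}
J. Dadok and V. Kac, Polar representations, J. Algebra {\bf 92} (1985), 504--524.

\bibitem[DJ]{DJ}
R. Dipper and G. James, Representations of Hecke algebras of general linear groups, Proc. London Math. Soc. {\bf 52} (1986), 20--52.

\bibitem[E]{E}
P. Etingof, Proof of the Brou\'e--Malle--Rouquier conjecture in characteristic zero (after I.~Losev and I.~Marin--G.~Pfeiffer), Arnold Math. J. {\bf 3} (2017), 445--449.

\bibitem[G1]{G1}
M. Grinberg, A generalization of Springer theory using nearby cycles, Represent. Theory {\bf 2} (1998), 410--431.

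\bibitem[G2]{G2}
M. Grinberg, On the specialization to the asymptotic cone, J. Algebraic Geom. {\bf 10} (2001), 1--17.

\bibitem[G3]{G3}
M. Grinberg, Errata and notes on the paper ``A generalization of Springer theory using nearby cycles'', arXiv:2002.11568.

\bibitem[GVX1]{GVX1}
M. Grinberg, K. Vilonen and T. Xue, Nearby cycle sheaves for symmetric pairs, Amer. J. Math. {\bf 145} (2023), 1--63; arXiv:1805.02794.

\bibitem[GVX2]{GVX2}
M. Grinberg, K. Vilonen and T. Xue, Nearby cycle sheaves for stable polar representations, arXiv:2012.14522.

\bibitem[KS]{KS}
M. Kashiwara and P. Schapira, {\it Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KN]{KN}
G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[LTVX]{LTVX}
W. Liu, C.-C. Tsai, K. Vilonen and T. Xue, Cuspidal character sheaves on graded Lie algebras, arXiv:2409.04030.

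\bibitem[Lu]{Lu}
D. Luna, Slices \'etales, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[VX]{VX}
K. Vilonen and T. Xue, Character sheaves for classical symmetric pairs, with an appendix by D.~Stanton, Represent. Theory {\bf 26} (2022), 1097--1144.

\end{thebibliography}

\end{document}
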